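\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Embedded eigenvalues and failure of smoothing]
{Embedded eigenvalues and failure of smoothing estimates for Schr\"odinger operators with nonnegative potentials of inverse-square type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$. We construct a smooth, bounded, positive potential $V$ on $\Rd$ whose integral over every ball of radius $r$ is $O(\log^{2d+1}(2+r))$, and for which $-\Delta+V$ has a positive eigenvalue. This potential has finite global Kato norm and lies in every Fefferman--Phong class of exponent $p<d/2$. Thus positivity cannot replace smallness in these scaling-critical classes. From it we obtain a compactly supported nonnegative potential in the same classes for which smoothing and Strichartz estimates fail completely, even locally in time, although the weighted Sobolev norms defined by $-\Delta+V$ and $-\Delta$ are equivalent.
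\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$. This paper is about the Schr\"odinger operators
\begin{equation}\label{def-L}
\LL=-\Delta+V\quad\text{with}\quad 0\le V(x)\le \frac{a}{d_X(x)^2},\qquad d_X(x):=\dist(x,X),
\end{equation}
where $a>0$ and $X\subset\Rd$ is a nonempty closed set of poles. The set $X$ will always be \emph{thin}: there are $C,\tau\geq0$ such that $X\cap B(x,r)$ can be covered by $C\log^\tau(2r/r')$ balls of radius $r'$, for all $x\in\Rd$ and $0<r'\le r$. Finite sets are thin. For thin $X$ the potential is locally integrable, and $\LL$ is defined as a form sum.

The model case $V=a|x|^{-2}$ is well understood, and the size of $a>0$ plays no role in it. Strichartz estimates were proved in \cite{BPST1}, and the Sobolev norms defined by $\LL$ and $-\Delta$ were compared in \cite{KMVZZ}. Bui, D'Ancona, Duong, Li and Ly \cite{BDDLL} extended this comparison to weighted spaces. Combining it with a virial identity, they obtained smoothing estimates for $e^{it\LL}$ and $e^{it\LL^{1/2}}$. Mizutani \cite{M1} then treated all subcritical coupling constants. For more general potentials satisfying a repulsivity condition see \cite{BPST2,BM}, and for finitely many poles see \cite{Du1}.

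Without repulsivity, the theory is organized around norms which are invariant under the scaling $V\mapsto\lambda^2V(\lambda\,\cdot)$. For $1\le p<d/2$ set
\[
\|V\|_{\mathcal F_p}^p=\sup_{x,r}\ r^{2p-d}\int_{B(x,r)}|V|^p,
\qquad
\|V\|_{\mathcal K_p}^p=\sup_x\int_{\Rd}\frac{|V(y)|^p}{|x-y|^{d-2p}}\,dy .
\]
The first is the Fefferman--Phong (or Morrey--Campanato) norm, $\|V\|_{\mathcal K_1}$ is the global Kato norm, and $\|V\|_{\mathcal F_p}\le\|V\|_{\mathcal K_p}$. Suppose that $\|V\|_{\mathcal F_p}$ is small for some $p>\frac{d-1}2$, or that $d=3$ and $\|V\|_{\mathcal K_1}<4\pi$. Then $-\Delta+V$ has no eigenvalues, and it satisfies global smoothing and non-endpoint Strichartz estimates; see \cite{Ka,CS,CR,RS,BM}. Large potentials have been treated, under spectral assumptions, when they are limits of test functions in the Kato norm \cite{BG} or in weak $L^{d/2}$ \cite{M2}. The nonnegative counterexamples of \cite{Du2,GVV} lie outside these classes: they have a pole of order $|x|^{-2}\log^2|x|$, or decay more slowly than $|x|^{-2}$.

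This leaves a basic question. If $V\ge0$ and these critical norms are finite but large, does $\LL$ disperse, as it does for $a|x|^{-2}$? We show that the answer is no. Our main result is the following.

\begin{thm}\label{thm-main}
Let $d\ge3$, $N>d$ and $\epsilon>0$. There exist a thin set $X$, a constant $C$ and real functions $V,u\in C^\infty(\Rd)$, $u\not\equiv0$, such that
\[
-\Delta u+Vu=u,\qquad |u(x)|\le C(1+|x|)^{-N},\qquad 0<V\le\min\{\epsilon,\,Cd_X^{-N}\},
\]
and
\begin{equation}\label{eq-mass}
\int_{B(x,r)}V\le C\log^{2d+1}(2+r)\qquad\text{for all }x\in\Rd,\ r>0 .
\end{equation}
In particular, $V$ satisfies \eqref{def-L} for some $a$, and $\|V\|_{\mathcal K_p}<\infty$ for all $1\le p<d/2$.
\end{thm}

We make three comments on this result.
\begin{enumerate}[{\rm (i)}]
\item In the examples of embedded eigenvalues due to von Neumann and Wigner \cite{NW} and to Ionescu and Jerison \cite{IJ} (see also \cite{FS}), the integral of $|V|$ over $B(0,r)$ grows like a positive power of $r$. In the other direction, Koch and Tataru \cite{KT} excluded positive eigenvalues for $V\in L^{(d+1)/2}$. Hence the right-hand side of \eqref{eq-mass} cannot be replaced by a constant.
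\item For small $g>0$, the results quoted above apply to $-\Delta+gV$. So dispersion is destroyed by increasing the coupling constant of a positive potential, which remains far below the energy of the trapped state.
\item For $d=3$ our potential has the local and distal Kato properties of Beceanu and Goldberg. They observed in \cite[Section 4]{BG} that, for such potentials, the invertibility of $I+V(-\Delta-\lambda\mp i0)^{-1}$ is the point of their argument which has to be assumed. Theorem \ref{thm-main} shows that it can fail even when $V>0$.
\end{enumerate}

One might hope to restore the estimates by projecting out eigenfunctions, or by working locally in time. Our second result rules this out.

\begin{thm}\label{thm-smoothing}
Let $d\ge3$. There exist a countable compact thin set $X$ and a compactly supported $V\in C^\infty(\Rd\setminus\{0\})$ satisfying \eqref{def-L}, with $\|V\|_{\mathcal K_p}<\infty$ for all $1\le p<d/2$, such that $\LL$ has no eigenvalues and the following holds. Let $S(t)$ be either $e^{it\LL}$ or $e^{it\LL^{1/2}}$, let $T>0$, and let $\Omega$ be a ball centered at $0$. Then none of the estimates
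\begin{align}
\int_0^T\|(-\Delta)^{s/2}e^{it\LL}f\|_{L^2(\Omega)}\,dt&\le C\|f\|_{L^2},&&0<s\le1,\label{eq-f1}\\
\int_0^T\||x|^{-s}S(t)f\|_{L^2(\Omega)}\,dt&\le C\|f\|_{L^2},&&s>0,\label{eq-f2}\\
\int_0^T\|S(t)f\|_{L^q(\Omega)}\,dt&\le C\|f\|_{H^s},&&2<q\le\infty,\ \ 0\le s<\tfrac d2-\tfrac dq,\label{eq-f3}
\end{align}
holds with $C$ independent of $f\in C_c^\infty(\Rd)$.
\end{thm}

Thus there is no smoothing of any order, and no Strichartz estimate improves on the Sobolev exponent. In contrast, the weighted estimates for powers proved in \cite{BDDLL} for $a|x|^{-2}$, $a\geq0$, remain true in the whole class \eqref{def-L}. They therefore do not by themselves imply any smoothing.

\begin{prop}\label{prop-powers}
Let $\LL$ be as in \eqref{def-L} with $X$ thin. Let $0<s<2$, $1<p<d/s$ and $w\in A_p\cap RH_{(d/(sp))'}$. Then
\[
\|\LL^{s/2}f\|_{L^p_w}\sim\|(-\Delta)^{s/2}f\|_{L^p_w},\qquad f\in C_c^\infty(\Rd\setminus X).
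\]
\end{prop}

\begin{rem}
We do not claim that the exponent $2d+1$ in \eqref{eq-mass} is optimal. We do not know whether singular continuous spectrum can occur under \eqref{eq-mass}.
\end{rem}

The proof of Theorem \ref{thm-main} is built from \emph{amplifiers}. An amplifier of size $\rho$ and gain $\rho^{2K}$ is a piece of potential which, placed in a standing wave of amplitude $1$, produces a standing wave of amplitude $\rho^{2K}$ in a cube of size $\rho$. The smallest amplifiers are elongated resonators, which rely on the same resonant reflection as \cite{NW,IJ}. They are the only parts of $V$ with a large critical norm.

The new observation is that a bounded number of amplifiers of size $\rho$ can be assembled into one of size $R=\rho^{3/2}$, at almost no cost in potential. Indeed, where the solution is large, a tiny potential can emit or absorb a weaker wave. Amplifiers at the vertices of a cube of size $R$ can therefore sustain waves along edges. These sustain waves on two-dimensional faces, and so on until the cube is filled, much as in the lamination step of convex integration. The $d$ steps cost a power of $R$ which does not depend on $K$. For large $K$ a gain $R^K$ is left, and two nested cubes give $R^{2K}$. After $n$ generations we have used $C^n$ resonators, while the size is doubly exponential in $n$. This is the source of \eqref{eq-mass}.

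The paper is arranged in the following way. Section 2 contains preliminaries and a criterion which turns an approximate eigenfunction into an exact one while keeping the potential positive. Two kinds of approximate solutions are constructed in Section 3. In Section 4 we assemble them and prove the results stated above.

We write $A\les B$ if $A\le CB$ with $C$ independent of the main parameters, and $A\sim B$ if also $B\les A$. We put $x=(x',x_d)$ and $|x|_\infty=\max_i|x_i|$. The exponent conjugate to $p$ is $p'$.

\section{Preliminaries}

\subsection{Muckenhoupt weights and thin sets}
This subsection is needed only for Proposition \ref{prop-powers}. We use the standard properties of the Muckenhoupt classes $A_p$ and the reverse H\"older classes $RH_q$; see \cite{Duo}. We write $\mathcal M$ for the Hardy--Littlewood maximal operator and $I_s=(-\Delta)^{-s/2}$. Sawyer and Wheeden \cite[Theorem 1]{SW} proved that, for $0<s<d$ and $1<p<\infty$, the operator $I_s$ is bounded from $L^p_{w_2}$ to $L^p_{w_1}$ if, for some $t>1$,
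\begin{equation}\label{eq-SW}
\sup_{B}\,|B|^{s/d}\Big(\fint_Bw_1^t\Big)^{\frac1{pt}}\Big(\fint_Bw_2^{(1-p')t}\Big)^{\frac1{p't}}<\infty,
\end{equation}
where the supremum is over all balls.

\begin{lem}\label{lem-Hardy}
Let $X,s,p,w$ be as in Proposition \ref{prop-powers}. Then $\|d_X^{-s}I_sg\|_{L^p_w}\les\|g\|_{L^p_w}$.
\end{lem}

\begin{proof}
Let $B$ have radius $r$. By thinness, the set $B\cap\{d_X\le2^{-k}r\}$ has measure $\les(k+1)^\tau2^{-kd}r^d$. Hence $\fint_Bd_X^{-\beta}\les r^{-\beta}$ for $0\le\beta<d$. Reverse H\"older inequalities improve themselves, so we can choose $q,t>1$ with $sptq<d$, $w\in RH_{tq'}$ and $w^{1-p'}\in RH_t$. By H\"older's inequality,
\[
\Big(\fint_B(d_X^{-sp}w)^t\Big)^{1/t}\les r^{-sp}\fint_Bw .
\]
Now \eqref{eq-SW} for $w_1=d_X^{-sp}w$ and $w_2=w$ follows from $w\in A_p$.
\end{proof}

\subsection{Cut-off functions}
Fix a nonincreasing $\chi\in C^\infty(\mathbb R)$ with $\chi=1$ on $(-\infty,0]$, $\chi=0$ on $[1,\infty)$, and $\chi(t)=e^{-1/(1-t)}$ for $t<1$ close to $1$. Then
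\begin{equation}\label{eq-flat}
|\chi^{(k)}|\le C_{k,\eta}\,\chi^{1-\eta}\qquad\text{for all }k\ge0,\ 0<\eta<1.
\end{equation}
We shall combine this with the inequality
\begin{equation}\label{eq-elem}
t^{1-\eta}\le\mu^{-\eta}(t+\mu),\qquad t\ge0,\ \mu>0,
\end{equation}
which follows by considering $t\ge\mu$ and $t<\mu$ separately.

\subsection{A criterion for the existence of an eigenfunction}
If $v$ is a real approximate eigenfunction, one cannot define the potential as $(\Delta v+v)/v$, because $v$ has zeros. The next result moves the error away from the zeros.

\begin{thm}\label{thm-criterion}
There is $\delta_0=\delta_0(d)>0$ with the following property. Let $A,W,v$ be smooth real functions on $\Rd$ with $0<A\in L^2$ and $0<W\le1$. Assume that
\begin{enumerate}[{\rm (a)}]
\item $|\nabla A|\le\delta_0A$ and $|\nabla W|\le\delta_0W$;
\item for every $y\in\Rd$ there are $Z_1,\dots,Z_d\in\mathbb C$ with $\sum_j|Z_j|=A(y)$ and
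\[
\Big|v(x)-\re\sum_{j=1}^dZ_je^{ix_j}\Big|\le\delta_0A(y)\qquad\text{for }|x-y|_\infty\le1;
\]
\item $|(\Delta+1-W)v|\le\delta_0WA$.
\end{enumerate}
Then there are smooth real functions $V$ and $u\not\equiv0$ such that
\[
-\Delta u+Vu=u,\qquad W/2\le V\le2W,\qquad |u|\le2A .
\]
\end{thm}

\begin{proof}
All constants in this proof depend only on $d$. If $\sum|Z_j|=1$, then $\re\sum Z_je^{ix_j}$ is a nonzero real analytic function, so its zero set has measure zero. By compactness there is $c>0$ such that every such function has modulus at least $8c$ on half of $[0,1]^d$. A translation changes only the arguments of the $Z_j$. Hence, by (a) and (b), for small $\delta_0$ the set $G=\{|v|\ge2cA\}$ fills at least half of every cube $Q=y+[0,1]^d$.

Let $f\in H^1(Q)$ have mean $f_Q$. Then $|f_Q|^2\le4\int_{G\cap Q}|f|^2+4\int_Q|f-f_Q|^2$, and Poincar\'e's inequality gives
\begin{equation}\label{eq-Poincare}
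\int_Q|f|^2\le4\int_{G\cap Q}|f|^2+\frac5{\pi^2}\int_Q|\nabla f|^2 .
\end{equation}
Put $\Lambda=6-6\chi(|v|/(cA)-1)$. This function is smooth, $0\le\Lambda\le6$, $\Lambda=6$ on $G$, and $|v|\ge cA$ on $\supp\Lambda$. Summing \eqref{eq-Poincare} over a lattice of cubes, we get $-\Delta+\Lambda\ge3/2$. Therefore
\[
\mathcal T:=-\Delta-1+W+\Lambda\ge\tfrac12\qquad\text{on }L^2(\Rd).
\]

Let $g=(\Delta+1-W)v\in L^2$ and $\phi=\mathcal T^{-1}g$. The function $\phi$ is real and smooth. We estimate it by Agmon's method \cite{Ag}. Fix $y$ and let $\omega(x)=e^{-|x-y|/2}$. In the sense of quadratic forms,
\[
\langle g,\omega^2\phi\rangle=\langle\mathcal T(\omega\phi),\omega\phi\rangle-\|\phi\nabla\omega\|_{L^2}^2\ge\tfrac14\|\omega\phi\|_{L^2}^2 .
\]
By (a) and (c), $|g(x)|\le\delta_0W(y)A(y)e^{2\delta_0|x-y|}$. Hence $\|\omega\phi\|_{L^2}\le4\|\omega g\|_{L^2}\les\delta_0W(y)A(y)$. Since $|\Delta\phi|\le6|\phi|+|g|$, the interior elliptic estimate yields
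\[
|\phi(y)|\les\|\phi\|_{L^2(B(y,1))}+\|g\|_{L^\infty(B(y,1))}\les\delta_0W(y)A(y).
\]

Set $u=v+\phi$. Then $(\Delta+1-W)u=\Lambda\phi$. For small $\delta_0$ we have $|u|\le2A$ everywhere and $|u|\ge cA/2$ on $\supp\Lambda$. Define $V=W+\Lambda\phi/u$, the last term being $0$ outside $\supp\Lambda$. Then $V$ is smooth, $-\Delta u+Vu=u$, and $|V-W|\les\delta_0W$. This proves the theorem.
\end{proof}

\section{Some approximate solutions}

The first result is a WKB construction of a wave of width at least $\rho$ and length $\rho^{3/2}$.

\begin{prop}\label{prop-WKB}
Let $\rho\ge1$, $\frac12\le\kappa\le1$, $0<\eta<1$, $1\le j\le d$, $t_0\in\mathbb R$, and $J=[t_0-3\rho^{3/2},t_0+3\rho^{3/2}]$. Let $\psi,U$ be smooth real functions, where $0\le\psi\le1$ and $\psi$ is independent of $x_j$. Assume that, for all $\alpha$,
\[
|\partial^\alpha\psi|\le C_\alpha\rho^{-|\alpha|}\psi^{1-\eta},\qquad
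\rho|\partial^\alpha U|+\int_J|\partial^\alpha U|\,dx_j\le C_\alpha\rho^{-1/8-|\alpha|}.
\]
Then for every $m\in\mathbb N$ there is a smooth function $\Phi$ such that, for $x_j\in J$,
\begin{gather*}
|\Phi-\psi e^{i\kappa x_j}|\les\rho^{-1/8}\psi^{1-\eta},\qquad|\partial^\alpha\Phi|\les\psi^{1-\eta},\\
|(\Delta+\kappa^2-U)\Phi|\les\rho^{-m}\psi^{1-\eta}.
\end{gather*}
The constants depend only on $d$, $m$, $\alpha$ and the constants in the hypotheses.
\end{prop}

\begin{proof}
Let $a_0=\psi$ and $a_{k+1}=\frac i{2\kappa}\int_{t_0}^{x_j}(\Delta-U)a_k$, the integral being taken in the $j$-th variable. We claim that
\[
|\partial^\alpha a_k|\le C_{k,\alpha}\,\rho^{-k/8-|\alpha|}\psi^{1-\eta}\qquad\text{for }x_j\in J .
\]
Assume this for $k$. If $\alpha_j=0$, we differentiate under the integral. The term $\Delta a_k$ gains the factor $\rho^{3/2-2}$, and the term $Ua_k$ gains $\rho^{-1/8}$. If $\alpha_j\ge1$, one derivative removes the integral, and we get the bound $\rho^{-k/8-|\alpha|+1}(\rho^{-2}+\rho^{-9/8})\psi^{1-\eta}$. This proves the claim for $k+1$.

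Put $\Phi=e^{i\kappa x_j}\sum_{k=0}^{8m}a_k$. Since $\partial_ja_0=0$ and $2i\kappa\partial_ja_{k+1}=-(\Delta-U)a_k$, we have $(\Delta+\kappa^2-U)\Phi=e^{i\kappa x_j}(\Delta-U)a_{8m}$. All three estimates follow.
\end{proof}

The second result describes, in the Born approximation, the scattering of $e^{ix_d}$ by a weak smooth bump. Up to a negligible error, the scattered wave stays in a narrow double cone.

\begin{prop}\label{prop-Born}
Put $\gamma=\frac1{32d}$. Let $\rho$ be large, depending on $d$, and let
\[
F(x)=q\prod_{i=1}^d\chi(|x_i|/\ell_i-3),\qquad 0<q\le\rho^{-9/8},\quad\rho\le\ell_i\le\rho^{5/4},\quad\ell_d=\rho .
\]
Then there is $h\in C^\infty(\Rd)$ with $|\partial^\alpha h|\le C_\alpha$ such that, for every $m$,
\begin{enumerate}[{\rm (a)}]
\item $|h(x)|\le C(\rho+|x|)^{-\gamma}$;
\item $|(\Delta+1)h(x)-F(x)e^{ix_d}|\le C_m(\rho+|x|)^{-m}$;
\item $|h(x)|+|\nabla h(x)|\le C_m|x'|^{-m}$ if $|x'|\ge\max\{\rho^{4/3},|x_d|/100\}$.
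\end{enumerate}
The constants are independent of $\rho$, $q$ and $\ell_i$.
\end{prop}

\begin{proof}
Fix $\varphi\in C_c^\infty(\mathbb R^{d-1})$, supported in $|\xi'|<10^{-3}$ and equal to $1$ near $0$. With $\mu(\xi')=\sqrt{1-|\xi'|^2}$, define
\[
E(x)=\frac1{(2\pi)^{d-1}}\int\frac{e^{i(x'\cdot\xi'+|x_d|\mu(\xi'))}}{2i\mu(\xi')}\,\varphi(\xi')\,d\xi',\qquad h=E*(Fe^{ix_d}).
\]
Write $F=qf(x')g(x_d)$. By scaling, $\|\widehat f\|_{L^1}\les1$ and $\|g\|_{L^1}\les\rho$. Taking the Fourier transform in $x'$, we obtain $|h|\les q\rho\le\rho^{-1/8}$. The same argument applies to the derivatives of $Fe^{ix_d}$, and bounds $\partial^\alpha h$.

If $|x'|\ge|x_d|/400$, the gradient of the phase has length at least $|x'|/2$. Integration by parts then gives $|E|+|\nabla E|\le C_m(1+|x'|)^{-m}$. As $\|F\|_{L^1}\les\rho^{2d}$ and $F$ is supported in $|x|\les\rho^{5/4}$, this proves (c). Stationary phase gives $|E|\les(1+|x_d|)^{-(d-1)/2}$. Hence $|E(x)|\les(1+|x|)^{-1}$ everywhere, and $|h(x)|\les\rho^{2d}|x|^{-1}\le|x|^{-1/2}$ for $|x|\ge\rho^{4d}$. Together with $|h|\les\rho^{-1/8}$, this proves (a).

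Finally, $(\Delta+1)E$ is the product of $\check\varphi(x')$ and the Dirac mass in $x_d$. So
\[
(\Delta+1)h-Fe^{ix_d}=q\,(\check\varphi*f-f)(x')\,g(x_d)e^{ix_d}.
\]
We have $|\check\varphi*f-f|\les\int|1-\varphi||\widehat f|\le C_m\rho^{-m}$. For $|x'|\ge\rho^2$ we have $f=0$ and $|\check\varphi*f|\le C_m\rho^{2d}|x'|^{-m}$. Since $g$ is supported in $|x_d|\le4\rho$ and $m$ is arbitrary, (b) follows.
\end{proof}

\section{Embedded eigenvalues and smoothing estimates}

Fix an integer $M\ge N$ and a large number $R_0$, and set
\[
K=3dM,\qquad\eta=\frac1{64K},\qquad D=2^{d+1}+1,\qquad R_{n+1}=R_n^{3/2},\qquad\delta=R_0^{-\gamma}.
\]
In Sections 4.1--4.3 the implicit constants may depend on $d$, $M$ and $\chi$, but \emph{not on $R_0$}. Since $d\ge3$, we have $D\le(3/2)^{2d+1}$. Consequently
\begin{equation}\label{eq-Dn}
D^{k-l}\le\Big(\frac{\log R_k}{\log R_l}\Big)^{2d+1},\qquad0\le l\le k .
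\end{equation}

\subsection{A hierarchy of boxes}
A \emph{node} is a triple $P=(n,y_P,b_P)$, consisting of a level $n=n(P)\ge0$, a center $y_P\in\Rd$ and a number $b_P>0$. It represents an amplifier placed in a wave of amplitude $b_P$. The \emph{central} nodes are $O_n=(n,0,R_n^{-6K})$, $n\ge0$. The \emph{children of type $\sigma$} of a node $P$ of level $n\ge1$ are
\[
\big(n-1,\ y_P+\sigma R_n\nu,\ b_PR_n^{(2-\sigma)K}\big),\qquad\nu\in\{-1,1\}^d .
\]
Here $\sigma\in\{1,2\}$ if $P$ is not central, and $\sigma\in\{0,1,2\}$ if $P$ is central. The only child of $O_n$ of type $0$ is $O_{n-1}$. From now on we consider only the central nodes and their descendants. They form a tree in which every node has at most $D$ children.

Put $\ell_{n,i}=R_n$ for all $n$ and $i$, with the single exception $\ell_{0,2}=R_0^{5/4}$. Put $q_0=R_0^{-9/8}$ and $q_n=R_n^{-M}$ for $n\ge1$. For a node $P$ of level $n$ define
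\[
Q_P=\{x:|x_i-y_{P,i}|\le4\ell_{n,i}\ \text{for all }i\},\qquad
W_P(x)=q_n\prod_{i=1}^d\chi\Big(\frac{|x_i-y_{P,i}|}{\ell_{n,i}}-3\Big).
\]
Thus $W_P$ is supported in the box $Q_P$, and equals $q_n$ on the concentric box $\frac34Q_P$. For large $R_0$ we have
\begin{equation}\label{eq-small}
Q_P\subset\{x:|x-y_P|_\infty\le R_{n+1}/100\}.
\end{equation}
Hence the boxes of the children of $P$ lie in $\frac34Q_P$. By passing to the lowest common ancestor, we also see that
\begin{equation}\label{eq-sep}
\text{distinct boxes of level $k$ are at distance at least $R_{k+1}/2$.}
\end{equation}
In particular, $Q_P$ meets no other boxes than those of the ancestors and descendants of $P$.

The \emph{background potential} is $W=\sum_PW_P$. It is smooth and positive. With $c_n=\sum_{k\ge n}q_k\le2q_n$, we have $W\le c_0\le1$ and
\begin{equation}\label{eq-Wlocal}
W=c_{n(P)}+\sum_{P'\text{ a descendant of }P}W_{P'}\qquad\text{on }\tfrac34Q_P ,
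\end{equation}
where $P$ is not counted among its descendants.

\begin{lem}\label{lem-count}
Let $t_P(x)=R_{n(P)}+|x-y_P|$. Then
\[
\sum_Pt_P^{-\gamma}\les\delta,\qquad\sum_Pt_P^{-2M}\les\delta W,\qquad|\nabla W|\les\delta W .
\]
\end{lem}

\begin{proof}
Fix $x$. The nodes with $t_P<R_{k+1}/4$ have level at most $k$. By \eqref{eq-sep} their centers lie in a single box of level $k$, so there are at most $D^{k+1}$ of them. As $t_P\ge R_0$, the first sum is $\les\sum_{k\ge0}D^{k+1}R_k^{-\gamma}\les\delta$.

Given $P$, let $k>n(P)$ be the least integer with $R_k\ge2t_P$, and let $P^*$ be the ancestor of $P$ of level $k$. By \eqref{eq-small}, $x\in\frac34Q_{P^*}$. Moreover $R_{k-1}\le2t_P$. Hence $W(x)\ge R_k^{-M}\ge(2t_P)^{-3M/2}$, and the second estimate follows from the first.

If $P$ has level $n$, then $W\ge q_{n+1}\ge R_n^{-4K}$ on $Q_P$. By \eqref{eq-flat} and \eqref{eq-elem} with $\mu=R_n^{-4K}$,
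\[
|\nabla W_P|\les R_n^{-15/16}(W_P+R_n^{-4K})\one_{Q_P}\les R_n^{-15/16}W\one_{Q_P}.
\]
Each point lies in at most one box of each level, and the third estimate follows.
\end{proof}

\subsection{Beams}
To each node $P$ of level $n$ we attach finitely many \emph{beams}. A beam $\Gamma$ has a direction $j\in\{1,\dots,d\}$, a wave number $\kappa$, an amplitude $\beta$ and an envelope $\theta$. It represents the standing wave $\beta\theta(x)\cos\kappa x_j$. The envelope is a product of functions of one variable. We write $\theta=\zeta\psi$, where $\zeta$ is the factor depending on $x_j$. The \emph{width} of the beam is $\rho=R_{\max\{n-1,0\}}$. We add the subscript $\Gamma$ to these quantities when needed. The envelopes are described in coordinates with origin at $y_P$.

A node of level $0$ has one beam, given by
\[
j=2,\qquad\kappa=\sqrt{1-c_0},\qquad\beta=b_PR_0^{2K},\qquad\theta(x)=\prod_{i=1}^d\chi(|x_i|/\ell_{0,i}-1).
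\]

A node of level $n\ge1$ has $2d$ beams, indexed by $\sigma\in\{1,2\}$ and by the direction $j$. Write $R=R_n=\rho^{3/2}$ and $r=\rho/(4d)$. For $0\le j\le d$ let
\[
I_{j,i}=\begin{cases}[-\frac34\sigma R,\frac34\sigma R],&i<j,\\ [-\sigma R,\sigma R],&i=j,\\ \{-\sigma R,\sigma R\},&i>j.\end{cases}
\]
The set $\prod_iI_{j,i}$ lies in the $j$-dimensional faces of the cube $[-\sigma R,\sigma R]^d$. For $j=0$ it consists of the centers of the children of type $\sigma$. For $1\le j\le d$, the beam $(\sigma,j)$ is given by
\[
\kappa=1,\qquad\beta=b_PR^{(3-\sigma)K+(d-j)M},\qquad
\theta(x)=\prod_{i=1}^d\chi\Big(\frac{\dist(x_i,I_{j,i})}r-(d+1-j)\Big).
\]
This envelope is smooth. On its support,
\begin{equation}\label{eq-supp}
\dist(x_i,I_{j,i})\le(d+2-j)r\le\rho/3\le R/100\qquad\text{for all }i.
\end{equation}

For every beam of $P$, at any level, the definitions give
\begin{equation}\label{eq-beta}
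\supp\theta\subset\tfrac34Q_P,\qquad\beta\le b_PR_n^{7K/3}\le b_P\rho^{4K}.
\end{equation}
The \emph{total amplitude} is $A=\sum_\Gamma\beta_\Gamma\theta_\Gamma$, the sum being over the beams of all nodes. Part (c) of the next lemma says that every beam of positive level ends inside a much stronger one.

\begin{lem}\label{lem-A}
The following hold.
\begin{enumerate}[{\rm (a)}]
\item $A(x)\les(1+|x|)^{-K}$.
\item $A\ge b_P$ on $Q_P$, for every node $P$.
\item For every beam of level $n\ge1$ we have $A\ge\beta R_n^M$ on $\supp(\zeta'\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The quantity $b_PR_{n(P)}^{3K}$ bounds the amplitudes of the beams of $P$. It equals $R_k^{-3K}$ for $P=O_k$, and it does not increase when we pass to a child of type $1$ or $2$. Let $n$ be the least integer with $x\in Q_{O_n}$. The boxes containing $x$ are those of $O_k$, $k\ge n$, and those of a chain of at most $n$ non-central descendants of $O_n$. Hence $A(x)\les(n+1)R_n^{-3K}$, while $|x|\les R_n^{5/4}$.

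(b) Let $P$ be a child of type $\sigma$ of $P^*$. If $\sigma\in\{0,1\}$, the beam $(\sigma+1,d)$ of $P^*$ has amplitude $b_P$, and its envelope equals $1$ on $Q_P$ by \eqref{eq-small}. If $\sigma=2$, then $b_P=b_{P^*}$ and $Q_P\subset Q_{P^*}$, so we may replace $P$ by $P^*$. This happens only finitely many times, since every node has a central ancestor.

(c) By \eqref{eq-supp}, on $\supp(\zeta'\psi)$ we have $\dist(x_i,I_{j-1,i})\le(d+2-j)r$ for all $i$. If $j\ge2$, the envelope of the beam $(\sigma,j-1)$ equals $1$ there, and its amplitude is $\beta R^M$. If $j=1$, then $|x-y_{P'}|_\infty\le\rho/3$ for a child $P'$ of type $\sigma$. Take the beam $(1,d)$ of $P'$, or its only beam if $n=1$. Its envelope equals $1$ at $x$. Since $K=3dM$, its amplitude is
\[
b_{P'}\rho^{2K}=b_PR^{(2-\sigma)K+4K/3}=\beta R^M .\qedhere
\]
\end{proof}

By \eqref{eq-elem} with $\mu=\rho^{-4K}$, \eqref{eq-beta} and Lemma \ref{lem-A}(b), every beam of $P$ satisfies
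\begin{equation}\label{eq-key}
\beta\theta^{1-\eta}\le2\rho^{1/16}A\one_{Q_P}.
\end{equation}

Next we determine which smaller boxes a beam can meet. If $\Gamma$ is the beam $(\sigma,d)$ of a node $P$ of positive level, let $\mathcal D_\Gamma$ consist of the children of $P$ of type less than $\sigma$ and of their descendants. For all other beams let $\mathcal D_\Gamma=\emptyset$.

\begin{lem}\label{lem-geometry}
Let $\Gamma$ be the beam $(\sigma,j)$ of a node $P$ of level $n\ge1$.
\begin{enumerate}[{\rm (a)}]
\item If $j=1$, then $\supp\theta$ meets no box of level less than $n-1$.
\item If $j\ge2$, then $\supp\theta$ meets no box $Q_{P'}$ of level less than $n$, unless $P'\in\mathcal D_\Gamma$.
\item If $P'\in\mathcal D_\Gamma$, then $\theta=1$ on $Q_{P'}$, and $|x'-y'_{P'}|\ge R/4$ for $x\in\supp\nabla\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq-small} and \eqref{eq-supp}. Only descendants of $P$ need to be considered. If $j<d$, then $\big||x_d|-\sigma R\big|\le\rho/3$ on $\supp\theta$. So the beam misses the boxes of all children of type different from $\sigma$. A child of type $\sigma$ is not central. On the boxes of its own children we therefore have $\big||x_d|-\sigma R\big|\ge0.99\rho$. This proves (a).

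If $j\ge2$, then $|x_1|\le\frac34\sigma R+R/100$ on $\supp\theta$. So the beam misses the boxes of all children of type at least $\sigma$. Together with the first observation, this proves (b).

The boxes of the children of type less than $\sigma$ lie in $\{|x|_\infty\le\frac34\sigma R-R/4\}$. This proves (c).
\end{proof}

\subsection{The approximate eigenfunction}
Let $\Gamma$ be a beam of a node $P$ of level $n$. Put $W_\Gamma=\sum_{P'\in\mathcal D_\Gamma}W_{P'}$ and
\[
U=\begin{cases}0,&n=0,\\ c_n+\sum_{P'\text{ a child of }P}W_{P'},&n\ge1,\ j=1,\\ c_n,&n\ge1,\ j\ge2.\end{cases}
\]
By \eqref{eq-Wlocal} and Lemma \ref{lem-geometry},
\begin{equation}\label{eq-split}
1-W=\kappa^2-U-W_\Gamma\qquad\text{on }\supp\theta .
\end{equation}

The functions $\psi$ and $U$ satisfy the hypotheses of Proposition \ref{prop-WKB} with $t_0=y_{P,j}$, uniformly in $\Gamma$ and $R_0$. For $\psi$ this follows from \eqref{eq-flat}. For $U$, note that $c_n\le2\rho^{-3M/2}$ when $n\ge1$. Also, for a child $P'$ we have $|\partial^\alpha W_{P'}|\les\rho^{-9/8-|\alpha|}$, and $Q_{P'}$ has length $8\rho$ in the direction $x_1$. Let $\Phi$ be given by that proposition with $m=4K+2M$. Note that $\supp\zeta\subset J$ and that $\zeta\Phi$ is supported in $\supp\theta$.

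For each node $P'$, Proposition \ref{prop-Born}, with $R_{n(P')}$ in place of $\rho$, applies to $W_{P'}(y_{P'}+\cdot)$. Here we use $d\ge3$: the long direction $x_2$ of the boxes of level $0$ is neither $x_1$ nor $x_d$. After a translation and multiplication by a constant of modulus one, we obtain $h_{P'}$ with $|h_{P'}|\les t_{P'}^{-\gamma}$ and $|(\Delta+1)h_{P'}-W_{P'}e^{ix_d}|\les t_{P'}^{-2M}$. Put $H=\sum_{P'\in\mathcal D_\Gamma}h_{P'}$. By \eqref{eq-Dn}, $\#\mathcal D_\Gamma\le D^{n+1}\les\rho^{1/2}$. Together with Lemma \ref{lem-count}, this gives
\begin{equation}\label{eq-H}
|H|\les\delta,\qquad|\partial^\alpha H|\le C_\alpha\rho^{1/2},\qquad|(\Delta+1)H-W_\Gamma e^{ix_d}|\les\delta W .
\end{equation}
We now define
\[
v_\Gamma=\beta\re(\zeta\Phi+\theta H),\qquad\mathcal E_\Gamma=\rho^{-1/16}A\one_{Q_P}+\delta\beta\theta .
\]
The phases $e^{i\kappa x_j}$ always refer to the original coordinates of $\Rd$. Each point lies in at most one box of each level, so
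\begin{equation}\label{eq-sumE}
\sum_\Gamma\mathcal E_\Gamma\les\delta A .
\end{equation}

\begin{prop}\label{prop-beam}
For every beam $\Gamma$,
\[
|\nabla(\beta\theta)|+|v_\Gamma-\beta\theta\cos\kappa x_j|\les\mathcal E_\Gamma,\qquad|(\Delta+1-W)v_\Gamma|\les W\mathcal E_\Gamma .
\]
\end{prop}

\begin{proof}
By \eqref{eq-flat}, Proposition \ref{prop-WKB} and \eqref{eq-H}, the left-hand side of the first estimate is $\les\rho^{-1/8}\beta\theta^{1-\eta}+\delta\beta\theta$. Now apply \eqref{eq-key}.

For the second estimate, \eqref{eq-split} gives $(\Delta+1-W)(\zeta\Phi+\theta H)=E_1+E_2+E_3+E_4$, where
\begin{gather*}
E_1=\zeta(\Delta+\kappa^2-U)\Phi,\qquad E_2=\zeta[\Delta,\psi]H,\qquad E_3=(2\zeta'\partial_j+\zeta'')(\Phi+\psi H),\\
E_4=\theta\big((\Delta+1)H-W_\Gamma e^{ix_d}\big)-\theta WH+W_\Gamma(\theta e^{ix_d}-\zeta\Phi).
\end{gather*}
All four terms are supported in $\supp\theta$. On this set,
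\begin{equation}\label{eq-lower}
W\ge q_n\ge\rho^{-3M/2},\qquad A\ge b_P\ge\beta\rho^{-4K}.
\end{equation}

Proposition \ref{prop-WKB} gives $|E_1|\les\rho^{-m}$. If $x\in\supp E_2$ and $P'\in\mathcal D_\Gamma$, then $|x'-y'_{P'}|\ge R/4\ge\rho^{4/3}$ by Lemma \ref{lem-geometry}(c), and $|x_d-y_{P',d}|\le4R$. So Proposition \ref{prop-Born}(c) gives $|E_2|\les\rho^{1/2}R^{-m}\le\rho^{-m}$. By \eqref{eq-lower} and the choice of $m$,
\[
\beta|E_1|+\beta|E_2|\les\rho^{-1}WA .
\]

The term $E_3$ is the source needed to terminate the beam. Suppose that $n\ge1$. Then $|E_3|\les\rho^{-1/2}$ by \eqref{eq-H}, and $E_3$ is supported in $\supp(\zeta'\psi)$. On that set $\beta\le q_nA\le WA$ by Lemma \ref{lem-A}(c). Hence $\beta|E_3|\les\rho^{-1/2}WA$. Suppose instead that $n=0$. Then $H=0$ and $\zeta$ varies on the scale $\rho^{5/4}$. By \eqref{eq-flat} and \eqref{eq-key},
\[
\beta|E_3|\les\rho^{-5/4}\beta\theta^{1-\eta}=q_0\rho^{-1/8}\beta\theta^{1-\eta}\les\rho^{-1/16}WA .
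\]

Finally, on $\supp W_\Gamma$ we have $\zeta=\psi=1$, and so $|\theta e^{ix_d}-\zeta\Phi|\les\rho^{-1/8}\le\delta$ there. Together with \eqref{eq-H}, this gives $\beta|E_4|\les\delta W\beta\theta$. The proof is complete.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $v=\sum_\Gamma v_\Gamma$. A compact set meets only finitely many non-central boxes. For the beams of $O_n$, the derivatives of order $\alpha$ of $\beta\theta$ and $v_\Gamma$ are bounded by $C_\alpha R_n^{1-3K}$. Hence the series for $A$ and $v$ converge locally uniformly with all derivatives. By Lemma \ref{lem-A}, $0<A\in L^2$.

Proposition \ref{prop-beam} and \eqref{eq-sumE} give $|(\Delta+1-W)v|\les\delta WA$ and
\begin{equation}\label{eq-final}
\sum_\Gamma|\nabla(\beta_\Gamma\theta_\Gamma)|+\Big|v-\sum_\Gamma\beta_\Gamma\theta_\Gamma\cos\kappa_\Gamma x_{j_\Gamma}\Big|\les\delta A .
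\end{equation}
In particular $|\nabla A|\les\delta A$. Also $|\nabla W|\les\delta W$ by Lemma \ref{lem-count}. Given $y\in\Rd$, put
\[
Z_j=\sum_{\Gamma:\ j_\Gamma=j}\beta_\Gamma\theta_\Gamma(y)\,e^{i(\kappa_\Gamma-1)y_j}.
\]
By Lemma \ref{lem-geometry}(b), a beam of positive level and direction $2$ meets no box of level $0$. So all nonzero terms of $Z_j$ have the same $\kappa_\Gamma$, and therefore $\sum_j|Z_j|=A(y)$. From \eqref{eq-final} and $|\kappa_\Gamma-1|\les\delta$ we get
\[
\Big|v(x)-\re\sum_jZ_je^{ix_j}\Big|\les\delta A(y),\qquad|x-y|_\infty\le1.
\]

None of these constants depends on $R_0$, and $\delta=R_0^{-\gamma}$. We fix $R_0$ so large that the hypotheses of Theorem \ref{thm-criterion} hold and $2c_0\le\epsilon$. We obtain smooth real functions $V$ and $u\not\equiv0$ with
\[
-\Delta u+Vu=u,\qquad0<V\le2W\le\epsilon,\qquad|u|\le2A\les(1+|x|)^{-N}.
\]
From now on the constants may depend on $R_0$.

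Let $X$ be the set of centers of the nodes of level $0$. Every box meets $X$. If $n$ is the lowest level of a box containing $x$, then $W(x)\le c_n\les R_n^{-M}$ and $1+d_X(x)\les R_n$. Hence $V\les d_X^{-N}$.

Given a ball $B=B(x,r)$, let $k\ge0$ be the least integer with $4r<R_{k+1}$. By \eqref{eq-sep}, $B$ meets at most one box of each level $n\ge k$. It therefore meets at most $D^{k-l}$ boxes of each level $l\le k$. Since $\int W_P\les R_{n(P)}^{d-M}$ and $M>d$, we get $\int_BV\les D^k$. Either $k=0$ or $R_k\le4r$, so \eqref{eq-mass} follows from \eqref{eq-Dn}. As $V$ is bounded, a dyadic decomposition then gives
\[
\|V\|_{\mathcal K_p}^p\les1+\sum_{i\ge1}2^{i(2p-d)}i^{2d+1}<\infty,\qquad1\le p<d/2 .
\]

It remains to see that $X$ is thin. Let $0<r'\le r$. Let $l$ be the largest integer in $[1,k]$ with $R_l\le r'$, or $l=0$ if there is none. A box of level $0$ contains exactly one point of $X$. So in both cases $X\cap B$ is covered by $\les D^{k-l}$ balls of radius $r'$. If $l<k$, then $R_{l+1}>r'$ and $R_k\le4r$. By \eqref{eq-Dn},
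\[
D^{k-l-1}\le\big(1+\log(R_k/R_{l+1})\big)^{2d+1}\les\log^{2d+1}(2r/r').
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smoothing}]
As in \cite{Du2}, we glue together rescaled quasimodes. Let $X_*,V_*,u_*$ be the objects just constructed, with $N=d+5$ and $\|u_*\|_{L^2}=1$. The set $X_*$ is locally finite and contains $0$. By the equation and interior estimates, $|\nabla u_*|\les(1+|x|)^{-N}$. For $k\ge4$ put
\[
\lambda_k=16^k,\qquad z_k=(2^{-k},0,\dots,0),\qquad T_kf(x)=\lambda_k^{d/2}f(\lambda_k(x-z_k)).
\]
Let $\varphi_k(y)=\chi(4^{-k}|y|-1)$, and define
\[
V_k(x)=\lambda_k^2(\varphi_kV_*)(\lambda_k(x-z_k)),\qquad X_k=z_k+\lambda_k^{-1}\{y\in X_*:|y|\le4^{k+1}\}.
\]
Let $B_k$ be the closed ball with center $z_k$ and radius $2^{-k-2}$. Then $X_k\subset B_k$, $\supp V_k\subset\frac12B_k$, and $\dist(B_k,B_l)\ge2^{-k-3}$ for $l>k$. We set
\[
V=\sum_{k\ge4}V_k,\qquad X=\{0\}\cup\bigcup_{k\ge4}X_k .
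\]

We first check the properties of $V$ and $X$. Since $0\in X_*$, a point of $X_*$ nearest to a point of $\supp\varphi_k$ lies in $\{|y|\le4^{k+1}\}$. Hence \eqref{def-L} follows by scaling. The set $X$ is countable and compact, and the sets $X_k$ are thin with uniform constants. Let $0<r'\le r$. The sets $X_k$ with $2^{-k}<r'/2$ lie in $B(0,r')$. At most one of those with $2^{-k}>16r$ meets a given ball of radius $r$. Only $O(\log(2r/r'))$ values of $k$ remain, so $X$ is thin.

By scaling, $\|V_k\|_{\mathcal K_p}\le\|V_*\|_{\mathcal K_p}$. By \eqref{eq-mass}, $\int V_k^p\les\lambda_k^{2p-d}k^{2d+1}$. Each point lies in at most one $B_k$, so for $1\le p<d/2$,
\[
\|V\|_{\mathcal K_p}^p\les\|V_*\|_{\mathcal K_p}^p+\sum_k(2^{-k}\lambda_k)^{2p-d}k^{2d+1}<\infty .
\]

Since $V\ge0$, the operator $\LL$ has no eigenvalue in $(-\infty,0]$. An eigenfunction with positive eigenvalue vanishes outside a ball, by Rellich's theorem. It then vanishes identically, by unique continuation in the connected set $\Rd\setminus\{0\}$, where $V$ is locally bounded.

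We turn to the estimates. Let $u_k=T_k(\varphi_k(2\,\cdot)u_*)$. Then $\|u_k-T_ku_*\|_{L^2}\to0$ and
\[
\lambda_k\|(\LL^{1/2}-\lambda_k)u_k\|_{L^2}\le\|(\LL-\lambda_k^2)u_k\|_{L^2}\les\lambda_k^2\,4^{k(d/2-N)}\longrightarrow0 .
\]
By the spectral theorem, $|\langle S(t)T_ku_*,T_ku_*\rangle|\to1$ uniformly for $0\le t\le T$. Fix $f\in C_c^\infty(\Rd)$ with $\|f-u_*\|_{L^2}\le1/10$. If also $\|g-u_*\|_{L^2}\le1/10$, then for large $k$,
\begin{equation}\label{eq-return}
|\langle S(t)T_kf,T_kg\rangle|\ge\tfrac12,\qquad0\le t\le T .
\end{equation}

Take first $g=f$. For large $k$, the support of $T_kf$ lies in $B_k\subset\Omega$. By \eqref{eq-return} and H\"older's inequality,
\[
\||x|^{-s}S(t)T_kf\|_{L^2(\Omega)}\gtrsim2^{ks},\qquad\|S(t)T_kf\|_{L^q(\Omega)}\gtrsim\lambda_k^{d/2-d/q}.
\]
Since $\|T_kf\|_{L^2}=\|f\|_{L^2}$ and $\|T_kf\|_{H^s}\les\lambda_k^s$, both \eqref{eq-f2} and \eqref{eq-f3} fail.

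Next take $g=(-\Delta)^{s/2}h$ with $h\in C_c^\infty(\Rd)$. This is possible because such functions are dense in $L^2$. Then \eqref{eq-return} reads $|\langle(-\Delta)^{s/2}S(t)T_kf,T_kh\rangle|\ge\lambda_k^s/2$. For large $k$ the function $T_kh$ is supported in $\Omega$. Hence \eqref{eq-f1} fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-powers}]
Following \cite{KMVZZ,BDDLL}, we combine a bound for the difference of the heat kernels with a Hardy inequality. Let $p_t$ and $\widetilde p_t$ be the kernels of $e^{-t\LL}$ and $e^{t\Delta}$. By the Feynman--Kac formula, $p_t/\widetilde p_t$ is the expectation of $\exp(-\int_0^tV)$ along the Brownian bridge from $x$ to $y$. We claim that
\[
0\le\widetilde p_t(x,y)-p_t(x,y)\les\min\Big\{1,\frac t{d_X(x)^2}\Big\}\,t^{-d/2}e^{-|x-y|^2/(8t)} .
\]
If $t\ge d_X(x)^2$ or $|x-y|\ge d_X(x)/4$, this follows from $0\le p_t\le\widetilde p_t$. Otherwise the bridge leaves $B(x,d_X(x)/2)$ with probability $\les e^{-cd_X(x)^2/t}$. If it does not leave this ball, then $\int_0^tV\le4at/d_X(x)^2$. This proves the claim.

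The formula $\lambda^{s/2}=c_s\int_0^\infty(1-e^{-t\lambda})t^{-1-s/2}\,dt$ now gives
\[
|\LL^{s/2}f-(-\Delta)^{s/2}f|\les d_X^{-s}\mathcal Mf .
\]
Let $g$ be either $\LL^{s/2}f$ or $(-\Delta)^{s/2}f$. In both cases $|f|\le I_s|g|$, because $p_t\le\widetilde p_t$. Since $|x|^{s-d}\in A_1$, it follows that $\mathcal Mf\les I_s|g|$. By Lemma \ref{lem-Hardy},
\[
\|\LL^{s/2}f-(-\Delta)^{s/2}f\|_{L^p_w}\les\|g\|_{L^p_w}.
\]
The two choices of $g$ give the two inequalities.
\end{proof}

\end{document}
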